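\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}

\title{A Short Proof of a Spectral Bound for Triangle-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q_n(G)$ be the least signless Laplacian eigenvalue of a graph $G$ on $n$ vertices. Balogh, Clemen, Lidick\'y, Norin and Volec settled a conjecture of Brandt by showing, with a computer-assisted flag algebra argument, that $q_n(G)\le \frac{15n}{94}$ whenever $G$ is triangle-free. We give a short proof by hand of the slightly stronger bound $q_n(G)<\frac{9n}{58}$. It uses one test vector for each vertex and one sum of squares, which is evaluated by double counting.
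\end{abstract}

\section{Introduction}

This note concerns a spectral form of the question of how far from bipartite a triangle-free graph can be. Erd\H{o}s proposed two answers to that question.

\begin{conj}[Erd\H{o}s~\cite{Erdos}]\label{erdos}
If $G$ is a triangle-free graph on $n$ vertices, then
\begin{enumerate}
\item[(a)] some $\lfloor n/2\rfloor$ vertices of $G$ induce at most $n^2/50$ edges;
\item[(b)] $G$ becomes bipartite after the deletion of at most $n^2/25$ suitable edges.
\end{enumerate}
\end{conj}

Partial results can be found in~\cite{RazHalves} and~\cite{BCL}, respectively. Let $\lambda_1(G)$ and $\lambda_n(G)$ be the largest and the least eigenvalue of the adjacency matrix $A$ of $G$. Brandt observed that either part of Conjecture~\ref{erdos} would have the following consequence.

\begin{conj}[Brandt~\cite{Brandt}]\label{brandt}
Every regular triangle-free graph $G$ on $n$ vertices satisfies $\lambda_1(G)+\lambda_n(G)\le \frac{4n}{25}$.
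\end{conj}

Brandt obtained the constant $3-2\sqrt2$ in place of $4/25$, and Csikv\'ari~\cite{Csikvari} removed the regularity assumption from that result.

The \emph{signless Laplacian} of $G$ is $Q=A+D$, where the diagonal matrix $D$ lists the degrees. Its least eigenvalue $q_n(G)$ equals $\lambda_1(G)+\lambda_n(G)$ when $G$ is regular. De Lima, Nikiforov and Oliveira~\cite{LNO} showed that $q_n(G)\le 2n/9$ for all triangle-free graphs, and Conjecture~\ref{brandt} was then settled as follows.

\begin{theo}[Balogh, Clemen, Lidick\'y, Norin and Volec~\cite{BCLNV}]\label{old}
Every triangle-free graph $G$ on $n$ vertices satisfies $q_n(G)\le\frac{15n}{94}$.
\end{theo}

Their proof reduces the theorem to an inequality between the numbers of induced paths on three and four vertices. That inequality is proved with flag algebras~\cite{RazFlags}, by a computer-assisted expansion of six non-negative expressions over twelve five-vertex graphs. Recently Cai, Chen and Zhang~\cite{CCZ}, drawing on a method of Zhou~\cite{Zhou}, obtained the bound $7n/50$, which the Higman--Sims graph attains. Their argument rests on a computer verification over the $410$ triangle-free graphs on eight vertices. We know of no earlier proof of Theorem~\ref{old}, or of Conjecture~\ref{brandt}, that avoids such a certificate.

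We prove the following directly.

\begin{theo}\label{main}
Every triangle-free graph $G$ on $n\ge 1$ vertices satisfies
\[q_n(G)<\frac{9}{58}\cdot n<0.1552n.\]
\end{theo}

As $\frac{9}{58}<\frac{15}{94}$, this contains Theorem~\ref{old}, and hence Conjecture~\ref{brandt}. The only fact about eigenvalues that we use is the Rayleigh inequality $z^TQz\ge q_n(G)\|z\|^2$.

The plan of summing local Rayleigh inequalities and comparing the result with a counting inequality is taken from~\cite{BCLNV}. Test vectors involving degrees and codegrees also appear in~\cite{CCZ}; in both papers the vectors are attached to edges, whereas ours are attached to vertices. Our counting inequality is a second moment estimate for the number of common neighbors of an independent triple. This idea is familiar from the Krein condition for strongly regular graphs (see~\cite{CGS}, and Razborov~\cite{RazKrein} for a Krein bound for regular triangle-free graphs), and one of the six expressions in~\cite{BCLNV} is also a square rooted at an independent triple. The new point is a choice of test vectors for which one such square is enough.

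\section{Proof of Theorem~\ref{main}}

Write $N(x)$ for the neighborhood of a vertex $x$, and put
\[d_x=|N(x)|,\qquad c_{xy}=|N(x)\cap N(y)|.\]
Sums over several vertices run over ordered tuples, with repetitions allowed. In particular, the condition $y\notin N(x)$ allows $y=x$, and $c_{xx}=d_x$. The proof turns on the sign of
\[K(G)=\sum_{x,y}c_{xy}^2\,(58c_{xy}-60d_y+9n).\]
Lemma~\ref{l:local} and Corollary~\ref{c:sum} show that a counterexample to Theorem~\ref{main} would have $K(G)<0$, and Lemma~\ref{l:count} shows that $K(G)\ge0$ for every triangle-free graph.

\begin{lemma}\label{l:local}
Let $x$ be a vertex of a triangle-free graph $G$ on $n$ vertices, and let $q\le q_n(G)$. Then
\begin{equation}\label{e:local}
324\,q\,d_x^3\le\sum_{y\notin N(x)}\Big[c_{xy}(18d_x+4d_y-29c_{xy})^2+(2d_y-2c_{xy}-q)(4d_y-29c_{xy})^2\Big].
\end{equation}
\end{lemma}

\begin{proof}
Consider the vector $z$ with entries
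\[
z_y=\begin{cases}18d_x&\text{if } y\in N(x),\\ 4d_y-29c_{xy}&\text{if } y\notin N(x).\end{cases}
\]
No edge lies inside $N(x)$. A vertex $y\notin N(x)$ has $c_{xy}$ neighbors in $N(x)$ and $d_y-c_{xy}$ neighbors outside it. Using $(z_u+z_v)^2\le 2z_u^2+2z_v^2$ on the edges $uv$ disjoint from $N(x)$, we get
\[
q\|z\|^2\le z^TQz=\sum_{uv\in E(G)}(z_u+z_v)^2\le\sum_{y\notin N(x)}\Big[c_{xy}(18d_x+z_y)^2+2(d_y-c_{xy})z_y^2\Big].
\]
Since $\|z\|^2=324d_x^3+\sum_{y\notin N(x)}z_y^2$, this is~\eqref{e:local}.
\end{proof}

We now add up these inequalities over all $x$.

\begin{corl}\label{c:sum}
If a triangle-free graph $G$ on $n\ge1$ vertices has $q_n(G)\ge\frac{9n}{58}$, then $K(G)<0$.
\end{corl}

\begin{proof}
Put $q=9n/58$. By convexity, for every real $c$,
\[(18d_x+4d_y-29c)^2\le\tfrac{9}{11}(22d_x-29c)^2+\tfrac{2}{11}(22d_y-29c)^2.\]
Both $c_{xy}$ and the condition $y\notin N(x)$ are symmetric in $x$ and $y$. Hence summing~\eqref{e:local} over $x$ gives
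\begin{equation}\label{e:sum}
324\,q\sum_y d_y^3\le\sum_y\sum_{x\notin N(y)}F(c_{xy},d_y),
\end{equation}
where
\begin{align}
F(c,d)&=c(22d-29c)^2+(2d-2c-q)(4d-29c)^2\notag\\
&=-841c^3+870c^2d-12cd^2+32d^3-q(841c^2-232cd+16d^2)\notag\\
&=-\tfrac{29}{2}\,c^2(58c-60d+9n)+c\,f(d)+16d^2(2d-q),\label{e:F}
\end{align}
with $f(d)=12d(3n-d)$.

We sum the three terms of~\eqref{e:F} separately. Adjacent vertices have $c_{xy}=0$, so the first two terms may be summed over all pairs $x,y$. The first then contributes $-\frac{29}{2}K(G)$. For the second, we have $\sum_x c_{xy}=\sum_{u\in N(y)}d_u$, and $f$ is increasing on $[0,n]$. Therefore
\[
\sum_{x,y}c_{xy}f(d_y)=\sum_y d_y^2f(d_y)-\sum_{uy\in E(G)}(d_u-d_y)\big(f(d_u)-f(d_y)\big)\le\sum_y d_y^2f(d_y).
\]
The third term occurs $n-d_y$ times for each $y$. Thus~\eqref{e:sum} implies
\begin{align*}
\frac{29}{2}K(G)&\le\sum_y d_y^2\Big[12d_y(3n-d_y)+16(2d_y-q)(n-d_y)-324qd_y\Big]\\
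&=-\frac{2}{29}\sum_y d_y^2\Big[638d_y^2-293d_yn+36n^2\Big]\\
&=-\frac{2}{29}\sum_y d_y^2\Big[(25d_y-6n)^2+13d_y^2+7d_yn\Big].
\end{align*}
Since $q_n(G)>0$, the graph has an edge, and so the last expression is negative.
\end{proof}

It remains to prove the opposite inequality.

\begin{lemma}\label{l:count}
Every triangle-free graph $G$ satisfies $K(G)\ge0$.
\end{lemma}

\begin{proof}
Let $t_{xyw}=|N(x)\cap N(y)\cap N(w)|$. Double counting gives
\[
\sum_{x,y,w}t_{xyw}^2=\sum_{u,v}c_{uv}^3\qquad\text{and}\qquad\sum_{x,y,w}c_{xy}t_{xyw}=\sum_{u,v}c_{uv}^2d_v.
\]
Indeed, the first identity counts the tuples $(u,v,x,y,w)$ with $x,y,w\in N(u)\cap N(v)$, and the second counts those with $x,y\in N(u)\cap N(v)$ and $w\in N(v)$.

As $G$ has no triangle, $t_{xyw}=0$ for all $w\in N(x)\cup N(y)$. There are $n-d_x-d_y+c_{xy}$ other vertices $w$. Consequently
\begin{align*}
0&\le\sum_{x,y}\ \sum_{w\notin N(x)\cup N(y)}(7t_{xyw}-3c_{xy})^2\\
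&=49\sum_{u,v}c_{uv}^3-42\sum_{u,v}c_{uv}^2d_v+9\sum_{x,y}c_{xy}^2(n-d_x-d_y+c_{xy})=K(G),
\end{align*}
where the last step uses $\sum_{x,y}c_{xy}^2d_x=\sum_{x,y}c_{xy}^2d_y$.
\end{proof}

Corollary~\ref{c:sum} and Lemma~\ref{l:count} together prove Theorem~\ref{main}.

\section{Concluding remarks}

The coefficients $18,4,29$ of the test vector were chosen so that the terms of $F$ of degree two and three in $c$ form a multiple of the summand of $K(G)$. What is left is linear in the codegrees, and can be bounded in terms of the degrees alone.

With larger coefficients the same proof gives $q_n(G)<2n/13<0.1539n$. Put $q=2n/13$ and replace $18,4,29$ by $65,14,105$. The weights in the convexity step become $65/79$ and $14/79$, and~\eqref{e:F} becomes
\[F(c,d)=-105^2c^2\Big(c-\frac{36}{35}d+q\Big)+c\,(2940qd-31d^2)+196d^2(2d-q).\]
Using the square $(\sqrt{11}\,t_{xyw}-\sqrt2\,c_{xy})^2$ in Lemma~\ref{l:count} gives
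\[\sum_{x,y}c_{xy}^2\Big(c_{xy}-\frac{4+2\sqrt{22}}{13}\,d_y+q\Big)\ge0.\]
Since $(4+2\sqrt{22})/13>36/35$, the first term of $F$ has a non-positive sum. The function $2940qd-31d^2$ is increasing on $[0,n]$, so $q_n(G)\ge q$ would imply, as in Corollary~\ref{c:sum}, that
\[\sum_y d_y^2\big(5499d_y^2-2918d_yn+392n^2\big)\le0.\]
This is impossible for a graph with an edge, because $2918^2<4\cdot5499\cdot392$.

The constant $2/13$ is smaller than the values $0.15467$ and, for regular graphs, $0.15442$, which are reported in~\cite{BCLNV} as the outcome of larger flag algebra computations. Our argument does not reach the sharp constant $7/50$ of~\cite{CCZ}, and it would be interesting to prove that bound by hand as well.

\end{document}
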